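\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\mathbf}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sml}{\mathrm{sml}}
\newcommand{\unf}{\mathrm{unf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
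\numberwithin{equation}{section}

\begin{document}

\title[Undecidability of simultaneous popular differences]{Undecidability of simultaneous popular differences for polynomial progressions in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether a finite family of polynomial progressions has simultaneous popular differences in $\F_p$. This holds even when every progression in the family has algebraic complexity $1$, so that each has popular differences on its own. Hence the results of Conlon, Dong and Hong and of Shao and Zhang cannot be completed to an effective classification. For sets of density at least a fixed $\alpha_0$, we show that it is already undecidable whether a single progression of complexity $2$ has a positive proportion of popular differences. In the other direction, finitely many three-point linear patterns always share a difference at which all of them have polynomial density.
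\end{abstract}

\maketitle

\section{Introduction}

Write $\Z_0[y]$ for the set of integer polynomials vanishing at $0$. A finite set $\CP$ of nonzero elements of $\Z_0[y]$ determines the polynomial progression
\[
x,\qquad x+P(y)\quad(P\in\CP).
\]
Bergelson and Leibman \cite{BL} showed that such progressions occur with $y\neq0$ in all dense sets of integers. We are concerned with a finer question: whether one value of $y$ accounts for as many progressions as it would in a random set. Throughout, the polynomials are fixed and the ambient group is $\F_p$ for a large prime $p$.

\subsection{Popular differences}

For $f:\F_p\to\C$ put
\[
I_\CP(f;y)=\E_{x\in\F_p}f(x)\prod_{P\in\CP}f(x+P(y)).
\]
Given $A\subset\F_p$ of density $\alpha$, we call $y$ \emph{$\eps$-popular} for $\CP$ if $I_\CP(1_A;y)\geq\alpha^{|\CP|+1}-\eps$.

The search for such $y$ goes back to Bergelson, Host and Kra \cite{BHK}. Nonzero popular differences always exist for $3$-APs (Green \cite{G}) and for $4$-APs (Green and Tao \cite{GT}). Constructions of Ruzsa \cite[Appendix]{BHK} and of Sah, Sawhney and Zhao \cite{SSZ} exclude all linear patterns with four or more points other than additive quadruples. For polynomial progressions, the known positive results are phrased in terms of an invariant of Kuca \cite{K}.

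\begin{defi}
An \emph{algebraic relation} for $\CP$ is an identity
\[
\sum_{P\in\CP\cup\{0\}}R_P(x+P(y))=0
\]
in which the $R_P$ are real polynomials in one variable. Its degree is $\max_P\deg R_P$. The \emph{algebraic complexity} of $\CP$, or simply its complexity, is the largest degree of a relation.
\end{defi}

A progression of complexity at most $1$ has $\gg_{\CP,\eps}p$ differences that are $\eps$-popular. This follows from Peluse \cite{P} in complexity $0$ and is due to Kuca \cite[Theorem 1.16]{K} in complexity $1$; see also \cite[Theorem 1.2]{SZ}. In the ergodic setting, four-term progressions were studied in \cite{Fr,DLMS}, and the general classification is the subject of \cite[Problem 40]{K2}.

\subsection{The undecidability of simultaneous popular differences}

A family $\CP_1,\dots,\CP_q$ has the \emph{simultaneous popular difference property} if, for every $\eps>0$, all large $p$ and all $A\subset\F_p$, some $y\neq0$ is $\eps$-popular for every $\CP_a$.

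Conlon, Dong and Hong \cite{CDH} established this property for the subsets of a linearly independent set of polynomials; see \cite{H} for higher dimensions. They also showed that its analogue in $\F_p^n$ fails for the $3$-APs with differences $y$ and $2y$. Shao and Zhang \cite{SZ} took up families of progressions of complexity $1$. They proved the property when $\bigcup_a\CP_a$ has complexity at most $1$ and the spans of the $\CP_a$ are independent, and for some families outside this class. They disproved it for the $3$-APs with differences $y$ and $y^2$, and for many pairs of linear patterns.

One would like a criterion that separates the two kinds of families. Our main result says that no such criterion can be effective.

\begin{thm}\label{main}
There is an algorithm which, given $E\in\Z[n_1,\dots,n_r]$, produces polynomial progressions $\CP_1,\dots,\CP_q$, each of algebraic complexity $1$, with the following properties.
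\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $E$ has no zero in $\Z_{\geq0}^r$. For each $\eps>0$ there is $c>0$ such that, for all large $p$ and all $A\subset\F_p$, at least $cp$ values of $y$ are $\eps$-popular for every $\CP_a$.
\item Suppose that $E$ has a zero in $\Z_{\geq0}^r$. There is $c>0$ such that, for all large $p$, some $A\subset\F_p$ satisfies
\[
\min_{1\leq a\leq q}\Big\{I_{\CP_a}(1_A;y)-(|A|/p)^{|\CP_a|+1}\Big\}\leq-c\qquad\text{for all }y\neq0.
\]
\end{enumerate}
In particular, the simultaneous popular difference property is undecidable for families of progressions of complexity $1$.
\end{thm}

The last sentence follows from the unsolvability of Hilbert's tenth problem \cite{Mat}. It also follows that if ZFC is consistent, then some family has the property although ZFC does not prove this.

If the density is bounded below, one progression is enough. By Kuca's theorem, the complexity in the next statement cannot be lowered.

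\begin{thm}\label{single}
Fix a rational $\alpha_0\in(0,1)$. There is an algorithm which, given $E\in\Z[n_1,\dots,n_r]$, produces a polynomial progression $\CP$ of algebraic complexity $2$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $E$ has no zero in $\Z_{\geq0}^r$. For each $\eps>0$ there is $c>0$ such that, for all large $p$ and all $A\subset\F_p$ of density at least $\alpha_0$, at least $cp$ values of $y$ are $\eps$-popular for $\CP$.
\item Suppose that $E$ has a zero in $\Z_{\geq0}^r$. There is $\eps>0$ such that, for all large $p$, some $A\subset\F_p$ of density at least $\alpha_0$ has only $O(1)$ differences that are $\eps$-popular for $\CP$.
\end{enumerate}
\end{thm}

The progression in Theorem \ref{single} depends on $\alpha_0$, and the number of progressions in Theorem \ref{main} depends on $E$. We do not settle the case of one progression at all densities, nor its ergodic analogue.

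Hatami and Norine \cite{HN} proved that linear inequalities between graph densities are undecidable, and Li \cite{Li} obtained versions for polynomial inequalities in abelian groups. Two recent preprints \cite{B1,B2} treat the comparison of two homomorphism counts. In those problems, configuration counts can be placed on both sides of the inequality. Here a count is compared only with its random value, and the difference is chosen after the set is known. We do not use those results.

\subsection{The existence of differences with polynomial density}

Shao and Zhang \cite[Theorem 1.7]{SZ} showed that the $3$-APs with differences $y$ and $y^2$ need not both reach density $\alpha^K$, however large $K$ is. Our methods show that linear patterns with three points never fail so badly. For $C\subset\Z$ write $I_C(f;y)=\E_x\prod_{c\in C}f(x+cy)$.

\begin{thm}\label{triples}
Let $C_1,\dots,C_q\subset\Z$ have three elements each, and let $K=3q2^{q+1}$. For each $\eps>0$ there is $c>0$ such that, for all large $p$ and all $A\subset\F_p$ of density $\alpha$, at least $cp$ values of $y$ satisfy
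\[
I_{C_a}(1_A;y)\geq\alpha^K-\eps\qquad\text{for all }1\leq a\leq q.
\]
\end{thm}

One cannot take $K=3$, by \cite[Theorem 1.8]{SZ}.

\subsection{Proof outline and organization of the paper}

Section \ref{sec:prelim} lists the results we quote. Section \ref{sec:model} replaces $\F_p$ by a torus. There, each linear equation $c_1z_1+\dots+c_nz_n=0$ among the points of our patterns contributes a factor
\[
K_c(s)=\sum_\xi\wh\phi(c_1\xi)\cdots\wh\phi(c_n\xi)e(\xi\cdot s)
\]
to the count. The probability density $\phi$ comes from $A$, and $s$ depends quadratically on the difference. Localizing to a Bohr set in order to obtain such a formula is an idea from \cite{BHK,Fr,GT}; see also \cite{DLMS}.

In Section \ref{sec:encode} we attach equations to $E$. For $\phi$ close to $1$, the leading term of $\prod_cK_c(0)-1$ can be negative exactly when $E$ has a zero. Negative terms are produced by choosing the phases of Fourier coefficients, as in \cite{FPZ,SZ}.

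Two difficulties remain: $s$ need not be $0$, and $\phi$ need not be close to $1$. Section \ref{sec:family} overcomes both by one device. We add auxiliary patterns whose popularity confines $s$ to an iterated sumset of a set $\CD$. When $E$ has a zero, a small perturbation of $\phi$ traps $\CD$ near $0$. When $E$ has no zero, we average $s$ over the sumset. If $\CD$ is large, this damps the higher order terms. If $\CD$ is small, then $\phi$ has enough Fourier mass to pay for them. This proves Theorem \ref{main}. Theorems \ref{single} and \ref{triples} are proved in Sections \ref{sec:single} and \ref{sec:triples}.

\section{Preliminaries}\label{sec:prelim}

We write $e(t)=\exp(2\pi it)$, and $\|t\|$ for the distance from $t$ to $\Z$. Tori and nilmanifolds carry their Haar probability measures.

A \emph{linear pattern} is a nonempty finite set $\CL$ of nonzero integer linear forms in $\ve y=(y_1,\dots,y_m)$. Put $\CL^+=\CL\cup\{0\}$. The count $I_\CL(f;\ve y)$ and the complexity of $\CL$ are defined as for polynomials. By taking homogeneous parts and differentiating in $x$, one sees that $\CL$ has complexity at most $s$ if and only if the powers $(x+L(\ve y))^{s+1}$, $L\in\CL^+$, are linearly independent.

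We need the regularity and counting lemmas of Green and Tao \cite{GT}, in the periodic form due to Candela and Sisask \cite[Section 5 and Theorem 4.1]{CS}. We follow the terminology of \cite{CS}. In degree $2$, a filtered nilmanifold $G/\Gamma$ comes with a central subgroup $G_2\supset[G,G]$. The Lie algebras are denoted by $\mathfrak g$ and $\mathfrak g_2$.

\begin{prop}\label{regularity}
Let $\eps>0$, let $\eta$ be a growth function, and let $p$ be large in terms of both. For every $f:\F_p\to[0,1]$ there are $M=O_{\eps,\eta}(1)$ and a decomposition $f=f_\nil+f_\sml+f_\unf$ into $1$-bounded real functions such that
\[
f_\nil(n)=\wt F(g(n)\Gamma),\qquad\|f_\sml\|_2\leq\eps,\qquad\|f_\unf\|_{U^3}\leq1/\eta(M).
\]
Here $G/\Gamma$ has degree at most $2$ and complexity at most $M$, the function $\wt F:G/\Gamma\to[0,1]$ has Lipschitz norm at most $M$, and $g$ is an $\eta(M)$-irrational polynomial sequence that is $p$-periodic modulo $\Gamma$.
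\end{prop}

For a system $\Psi=(\psi_1,\dots,\psi_t)$ of integer linear forms, let $\Psi^{[j]}\subset\R^t$ be the span of the vectors $(\psi_i(\ve n)^j)_i$. All our systems satisfy $(1,\dots,1)\in\Psi^{[1]}$, which implies the flag condition $\Psi^{[j]}\subset\Psi^{[j+1]}$. The Leibman group $G^\Psi\leq G^t$ then has Lie algebra $\mathfrak g\otimes\Psi^{[1]}+\mathfrak g_2\otimes\Psi^{[2]}$ and contains the diagonal. Put $\Gamma^\Psi=G^\Psi\cap\Gamma^t$.

\begin{prop}\label{counting}
Let $g$ be as in Proposition \ref{regularity}, let $\Psi$ be as above, and let $\chi:(G/\Gamma)^t\to\C$ have Lipschitz norm at most $M'$. Then
\[
\E_{\ve n}\,\chi\big(g(\psi_1(\ve n))\Gamma,\dots,g(\psi_t(\ve n))\Gamma\big)=\int_{G^\Psi/\Gamma^\Psi}\chi+o(1),
\]
where the variables range over $\F_p$ and the error tends to $0$ as $\eta(M)\to\infty$ with $M,M',\Psi$ fixed.
\end{prop}

The uniform part is handled by Manners' theorem on true complexity \cite[Theorem 1.1.5]{M}.

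\begin{prop}\label{gvn}
Suppose that $\psi_1^3,\dots,\psi_t^3$ are linearly independent. There is $c=c(\Psi)>0$ such that, for large $p$ and all $1$-bounded $f_i:\F_p\to\C$,
\[
\Big|\E_{\ve n}\prod_if_i(\psi_i(\ve n))\Big|\ll_\Psi\min_i\|f_i\|_{U^3}^c.
\]
\end{prop}

To pass from linear forms to polynomials we use the transference theorem of Altman and Sawhney \cite[Theorem 1.6]{AS}.

\begin{thm}\label{transference}
Let $\CL$ be a linear pattern, let $d_1,\dots,d_m$ be distinct positive integers, and put $P_L(y)=L(y^{d_1},\dots,y^{d_m})$. Suppose that every algebraic relation among the $x+P_L(y)$ also holds among the $x+L(\ve y)$. Then, as $p\to\infty$ and uniformly in $1$-bounded functions $f_L$,
\[
\E_{x,y}\prod_{L\in\CL^+}f_L(x+P_L(y))=\E_{x,\ve y}\prod_{L\in\CL^+}f_L(x+L(\ve y))+o(1).
\]
\end{thm}

\section{From polynomial progressions to tori}\label{sec:model}

Fix linear patterns $\CL_1,\dots,\CL_q$ in $m$ variables. Implied constants in this section may depend on them. Let $k_0=|\bigcup_a\CL_a^+|$, and define the \emph{associated progressions} by
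\[
\CP_a=\{P_L:L\in\CL_a\},\qquad P_L(y)=L(y^{k_0},y^{k_0^2},\dots,y^{k_0^m}).
\]

A \emph{model} $F$ consists of a torus $T=\R^D/\Z^D$, a probability space $\Omega$, and a jointly measurable family of functions $F_\omega:T\to[0,1]$ indexed by $\omega\in\Omega$. Put $\alpha_\omega=\int_TF_\omega$ and $\alpha(F)=\E_\omega\alpha_\omega$. A \emph{shift} is a $\Q$-linear map $\sigma$ from the space of rational quadratic forms in $\ve y$ to $\R^D$. Define
\[
J_\CL(F;\sigma)=\E_\omega\int_T\int_{T^m}\prod_{L\in\CL^+}F_\omega\big(z+L(\ve b)+\sigma(L^2)\big)\,d\ve b\,dz.
\]
This depends only on the images in $T$ of the values $\sigma(y_iy_j)$, $i\leq j$. We write $\E_\sigma$ for the average in which these images are independent and uniform.

\begin{prop}\label{model}
For each $\eps>0$ there is $c>0$ such that the following holds for large $p$. For every $A\subset\F_p$ of density $\alpha$ there is a model $F$ with $|\alpha(F)-\alpha|\leq\eps$ and with these properties.
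\begin{enumerate}[label=\textup{(\alph*)}]
\item If each $\CL_a$ has complexity at most $1$, then for every shift $\sigma_0$ at least $cp$ values of $y$ satisfy $I_{\CP_a}(1_A;y)\geq J_{\CL_a}(F;\sigma_0)-\eps$ for all $a$.
\item If $q=1$ and $\CL_1$ has complexity at most $2$, then at least $cp$ values of $y$ satisfy $I_{\CP_1}(1_A;y)\geq\E_\sigma J_{\CL_1}(F;\sigma)-\eps$.
\end{enumerate}
The same holds for the counts $I_{\CL_a}(1_A;\ve y)$, with at least $cp^m$ values of $\ve y$.
\end{prop}

\subsection{Comparing $\CP_a$ with $\CL_a$}

The moment argument in the next proof is that of Shao and Zhang \cite[Proposition 3.5]{SZ}.

\begin{lmm}\label{substitution}
The progression $\CP_a$ has the same size and complexity as $\CL_a$. Fix $\eps>0$. If $f:\F_p\to[0,1]$ and a proportion $\beta$ of the vectors $\ve y$ satisfy $I_{\CL_a}(f;\ve y)\geq t_a$ for all $a$, then a proportion at least $\beta-o(1)$ of the $y\in\F_p$ satisfy $I_{\CP_a}(f;y)\geq t_a-\eps$ for all $a$. The error is uniform in $f$ and the $t_a$.
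\end{lmm}

\begin{proof}
The substitution sends distinct monomials of degree less than $k_0$ to distinct powers of $y$. So the $P_L$ are distinct, and every relation of degree less than $k_0$ for $\bigcup_a\CP_a$ holds for $\bigcup_a\CL_a$. A relation of larger degree could be differentiated in $x$ until its degree is $k_0-1$. It would then give a linear dependence among the $k_0$ powers $(x+L)^{k_0-1}$, which the Vandermonde determinant rules out. Thus the two unions have the same relations, and Theorem \ref{transference} applies.

For $a_1,\dots,a_t\in[q]$ we have
\[
\E_y\prod_{u=1}^tI_{\CP_{a_u}}(f;y)=\E_{x_1,\dots,x_t}\E_{x,y}\prod_Lf_L(x+P_L(y)),\qquad f_L(x)=\prod_{u:\,L\in\CL_{a_u}^+}f(x+x_u),
\]
and likewise for the linear patterns. Hence all mixed moments of the two families of counts agree up to $o(1)$. By polynomial approximation, so do the averages of any test function on $[0,1]^q$, uniformly over functions of Lipschitz norm $O(1/\eps)$. The lemma follows.
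\end{proof}

\subsection{Proof of Proposition \ref{model}}

By Lemma \ref{substitution} it suffices to treat the linear patterns, and errors of size $O(\eps)$ are acceptable. Apply Proposition \ref{regularity} to $1_A$. In this proof, $o(1)$ denotes a quantity that can be made as small as we like in terms of $M$ and $\eps$ by letting $\eta$ grow fast enough.

The torus $T=G_2/(G_2\cap\Gamma)$ acts on $\Omega=G/\Gamma$, and we take $F_\omega(z)=\wt F(z\cdot\omega)$. Proposition \ref{counting} for a single form gives $\alpha(F)=\alpha+O(\eps)$.

Let $\pi$ be the projection onto the torus $Z=G/G_2\Gamma$. Then $\pi(g(n)\Gamma)=\theta_0+n\theta$ with $p\theta=0$. Let $\delta>0$ be small in terms of $M$ and $\eps$. Take a smooth $w\geq0$ on $Z$ with integral $1$, supported within distance $\delta$ of $0$, and put
\[
\mu(\ve y)=\prod_{i=1}^mw(y_i\theta).
\]
We claim that for $t\geq0$ and $a_1,\dots,a_t\in[q]$,
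\begin{equation}\label{moments}
\E_{\ve y}\,\mu(\ve y)\prod_{u=1}^tI_{\CL_{a_u}}(f_\nil;\ve y)=\E_\sigma\prod_{u=1}^tJ_{\CL_{a_u}}(F;\sigma)+O_{M,t}(\delta)+o(1).
\end{equation}

Let $\Psi$ consist of $x_0$, the forms $x_0+y_i$, and the forms $x_u+L(\ve y)$ with $1\leq u\leq t$ and $L\in\CL_{a_u}^+$. Since $y_i\theta=\pi(g(x_0+y_i)\Gamma)-\pi(g(x_0)\Gamma)$, Proposition \ref{counting} expresses the left side of \eqref{moments} as an integral over $G^\Psi/\Gamma^\Psi$.

To compute it, let $\mathfrak h$ be the complement of $\mathfrak g_2$ given by the Mal'cev basis. Then $Z$ is the quotient of $\mathfrak h$ by a lattice. Choose $h_0,\dots,h_t,v_1,\dots,v_m$ uniformly from its fundamental parallelepiped centred at $0$. Choose $z_u\in T$, $\ve b_u\in T^m$ and $\sigma$ uniformly, with all choices independent. Consider the random point of $G^\Psi/\Gamma^\Psi$ whose coordinate indexed by $x_u+L(\ve y)$ is
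\[
\big(z_u+L(\ve b_u)+\sigma(L^2)\big)\cdot\exp\big(h_u+L(\ve v)\big)\Gamma.
\]
Expanding $(x_u+L(\ve y))^2$ shows that the first factors are uniform on the central torus with Lie algebra $\mathfrak g_2\otimes\Psi^{[2]}$. The quotient of $G^\Psi/\Gamma^\Psi$ by this torus is a torus with Lie algebra $\mathfrak h\otimes\Psi^{[1]}$. The projection of our point to it is the image of $(\ve h,\ve v)\in Z^{t+1+m}$ under a surjective homomorphism. Hence our point is Haar distributed.

In these coordinates the weight is $\prod_iw(v_i)$. On its support, deleting the terms $L(\ve v)$ changes each value of $\wt F$ by $O_M(\delta)$. Integrating over $\ve v$, and then over $h_u,z_u,\ve b_u$ for each $u$, gives \eqref{moments}.

The difference $I_{\CL_a}(1_A;\ve y)-I_{\CL_a}(f_\nil;\ve y)$ is a sum of $O(1)$ terms
\begin{equation}\label{term}
\E_x\prod_{L\in\CL_a^+}f_L(x+L(\ve y)),
\end{equation}
where the $f_L$ are $1$-bounded and one of them is $f_\sml$ or $f_\unf$. A term containing $f_\sml$ has absolute value at most $\eps$.

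(a) The cubes of the forms $x+L$ and $x'+L$, $L\in\CL_a^+$, are independent, as one sees by differentiating in $x$ and in $x'$. By Proposition \ref{gvn}, a term \eqref{term} containing $f_\unf$ therefore has mean square $o(1)$. So $I_{\CL_a}(1_A;\ve y)=I_{\CL_a}(f_\nil;\ve y)+O(\eps)$ outside a proportion $o(1)$ of the $\ve y$.

Put $j_a=J_{\CL_a}(F;\sigma_0)$. Let $\chi:[0,1]^q\to[0,1]$ have Lipschitz norm $O(1/\eps)$, with $\chi(\ve t)=1$ if all $t_a\geq j_a-\eps$, and $\chi(\ve t)=0$ if some $t_a\leq j_a-2\eps$. Since $J_{\CL_a}(F;\sigma)$ is $O_M(1)$-Lipschitz in $\sigma$, we have
\[
\E_\sigma\,\chi\big((J_{\CL_a}(F;\sigma))_a\big)\geq\beta
\]
for some $\beta=\beta(M,\eps)>0$. Approximate $\chi$ to within $\beta/10$ by a polynomial whose degree and coefficients are $O_{M,\eps}(1)$. For $\delta$ small enough, \eqref{moments} gives
\[
\E_{\ve y}\,\mu(\ve y)\chi\big((I_{\CL_a}(f_\nil;\ve y))_a\big)\geq\beta/2.
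\]
As $\mu=O_{M,\eps}(1)$, a proportion $\gg_{M,\eps}1$ of the $\ve y$ satisfy $I_{\CL_a}(f_\nil;\ve y)\geq j_a-2\eps$ for all $a$. Removing the exceptional $\ve y$ proves (a), since $M=O_{\eps,\eta}(1)$.

(b) Expand $w$ in its Fourier series, whose coefficients have absolute sum $O_{M,\eps}(1)$. Each character of $\ve y$ is a product of characters evaluated at $x_0$ and at the $x_0+y_i$. The cubes of these forms and of the $x+L$ are independent, as differentiation in $x_0$ shows. So a term \eqref{term} containing $f_\unf$ has $\mu$-weighted average $o(1)$. Now \eqref{moments} with $t=0,1$ gives
\[
\E_{\ve y}\,\mu(\ve y)=1+O(\eps),\qquad\E_{\ve y}\,\mu(\ve y)I_{\CL_1}(1_A;\ve y)\geq\E_\sigma J_{\CL_1}(F;\sigma)-O(\eps).
\]
Since $0\leq I_{\CL_1}\leq1$, the $\ve y$ with $I_{\CL_1}(1_A;\ve y)\geq\E_\sigma J_{\CL_1}(F;\sigma)-C\eps$ have $\mu$-mass at least $\eps$ for a large constant $C$. The bound $\mu=O_{M,\eps}(1)$ finishes the proof.\qed

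\subsection{From tori back to $\F_p$}

A single function $F:\R/\Z\to[0,1]$ is a model in which $\Omega$ is a point. It is realized in $\F_p$ by a quadratic phase, as in \cite{SSZ,CDH,SZ}.

\begin{lmm}\label{realize}
Let $F:\R/\Z\to[0,1]$ be a trigonometric polynomial and let $f(x)=F(x^2/p)$. Then $\E f=\int F+O_F(p^{-1/2})$. For all but $O_F(1)$ values of $y$ there is a shift $\sigma$ such that
\[
I_{\CP_a}(f;y)=J_{\CL_a}(F;\sigma)+O_F(p^{-1/2})\qquad\text{for all }a.
\]
\end{lmm}

\begin{proof}
The first claim is the Gauss sum bound. Fourier expansion gives
\begin{equation}\label{fourier}
J_\CL(F;\sigma)=\sum_{\substack{(\xi_L)\in\Z^{\CL^+}\\ \sum\xi_L=0,\ \sum\xi_LL=0}}e\Big(\sigma\Big(\sum_L\xi_LL^2\Big)\Big)\prod_L\wh F(\xi_L).
\end{equation}
In the expansion of $I_{\CP_a}(f;y)$, the average $\E_xe(\sum_L\xi_L(x+P_L(y))^2/p)$ is $O(p^{-1/2})$ unless $\sum\xi_L$ and $\sum\xi_LP_L(y)$ both vanish modulo $p$. Only $O_F(1)$ tuples occur. So for large $p$ and all but $O_F(1)$ values of $y$, these two conditions are equivalent to those in \eqref{fourier}. Take $\sigma(Q)=Q(y^{k_0},\dots,y^{k_0^m})/p$, with $y$ lifted to $\Z$.
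\end{proof}

\section{From Diophantine equations to linear equations}\label{sec:encode}

Fix $E\in\Z[n_1,\dots,n_r]$. From now on, a \emph{zero} of $E$ means a zero in $\Z_{\geq0}^r$.

\subsection{An inequality for sequences}

\begin{prop}\label{energy}
One can compute an integer form $H(u,v)$ of degree $d\geq2$ in $u,v\in\R^{r+3}$, with $H(0,v)=0$, that has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ has no zero, then $\sum_{n\geq0}H(u_n,u_{n+1})\geq0$ for every summable sequence $(u_n)_{n\geq0}$ in $\R_{\geq0}^{r+3}$.
\item If $E$ has a zero, then this sum equals $-1/4$ for some finitely supported sequence in $\R_{\geq0}^{r+3}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta\geq1$ bound the degree of $E$, and let $\|E\|_1$ be the sum of the absolute values of its coefficients. Put
\[
\epsilon^{-1}=100(r+2)\Delta3^\Delta(1+\|E\|_1),\qquad a=2+(\Delta+2)(2r+2),\qquad d=a+2r+2.
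\]
Write $u=(w,x_0,\dots,x_r,z)$ and $\bar u=(w,x_0,\dots,x_r)$, and let
\[
X(u)=x_1+\dots+x_r,\qquad\Sigma(u)=w+x_0+X(u).
\]
For $1\leq i\leq r$, obtain $\tau_i\bar u$ from $\bar u$ by subtracting $w$ from $x_i$ and adding $w$ to $x_0$. This preserves $w$ and $\Sigma$. Define $H=V+W$, where $|\cdot|$ is the Euclidean norm and
\begin{align*}
V(u,v)&=2^{a+4}\epsilon^{-2r-2}\,\Sigma(u)^aX(u)^2\prod_{i=1}^r|\bar v-\tau_i\bar u|^2,\\
W(u)&=zw^{d-1}\big(4E(x_1/w,\dots,x_r/w)^2-1\big)+z^2w^{d-2}.
\end{align*}
Since $d-1>2\Delta$, $W$ is a polynomial divisible by $w$. On nonnegative vectors, $V\geq0$ and $W\geq-w^d/4$. Informally, $W$ rewards an approximate real zero of $E$, and $V$ checks that its coordinates are integers by counting them down.

For (ii), take $u_0=(1,0,n_1,\dots,n_r,1/2)$, where $(n_1,\dots,n_r)$ is a zero. Apply the maps $\tau_i$ one at a time, with $z=0$, until $x_1=\dots=x_r=0$. Let all later terms be $0$. Then $V$ vanishes throughout, and the only contribution is $W(u_0)=-1/4$.

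For (i), write $V_n=V(u_n,u_{n+1})$, and let $w_n$ be the first coordinate of $u_n$. It suffices to show that
\begin{equation}\label{charge}
W(u_n)<0\quad\Longrightarrow\quad V_{n+j}\geq(j+1)^2w_n^d\ \text{ for some }j\geq0.
\end{equation}
Indeed, this gives $W(u_n)\geq-\frac14\sum_{j\geq0}(j+1)^{-2}V_{n+j}$ for every $n$. Summing over $n$, we get $\sum_nH(u_n,u_{n+1})\geq(1-\pi^2/24)\sum_nV_n\geq0$.

In proving \eqref{charge} we may assume that $n=0$ and, by homogeneity, that $w_0=1$. Let $\ve x=(x_1,\dots,x_r)$ be the corresponding coordinates of $u_0$. Then $W(u_0)<0$ gives $|E(\ve x)|<1/2$. Put $L=\Sigma(u_0)\geq1$ and $\theta=\epsilon L^{-\Delta-2}$. If \eqref{charge} fails, then $V_j<16L^2$ for all $j\leq3L$.

Call $j$ \emph{regular} if $|\bar u_{j+1}-\tau_i\bar u_j|\leq\theta$ for some $i$, and fix one such $i$ as its type. Suppose that $j\leq3L$ and that $0,\dots,j-1$ are regular. Then $w_0,\dots,w_j$ are within $3L\theta$ of $1$. Each of these $j$ steps lowers $X$ by at least $1-3L\theta-r\theta\geq1/2$, so $j\leq2L$. It follows that there is a first irregular index $j$, and that $j\leq2L$.

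For this $j$ we have $\Sigma(u_j)\geq L-2L(r+2)\theta\geq L/2$. Hence
\[
X(u_j)^2\prod_{i=1}^r|\bar u_{j+1}-\tau_i\bar u_j|^2<\epsilon^{2r+2}L^{2-a}=\theta^{2r+2},
\]
and irregularity forces $X(u_j)\leq\theta$. Let $n_i$ be the number of indices below $j$ of type $i$. Adding up the errors gives
\[
|x_i-n_i|\leq\theta+2L(\theta+3L\theta)\leq9\epsilon L^{-\Delta}.
\]
Both $\ve x$ and $\ve n=(n_1,\dots,n_r)$ lie in $[0,3L]^r$, where $\sum_i|\partial_iE|\leq\Delta\|E\|_1(3L)^\Delta$. So $|E(\ve n)-E(\ve x)|<1/2$. The integer $E(\ve n)$ must then be $0$, a contradiction.
\end{proof}

\subsection{The equations attached to $H$}

An \emph{equation} is a tuple $c=(c_1,\dots,c_n)$ of $n\geq3$ nonzero integers with sum $0$ and greatest common divisor $1$. It is \emph{split} if its entries can be matched in pairs of the form $(b,-j^2b)$ with $j\in\Z$. For a bounded probability density $\phi$ on a torus $T$, define
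\[
K_c(s)=\sum_{\xi\in\wh T}\wh\phi(c_1\xi)\cdots\wh\phi(c_n\xi)e(\xi\cdot s).
\]
The series converges absolutely by Cauchy--Schwarz. The function $K_c$ is the density of $\sum_ic_iZ_i$, where the $Z_i$ are independent with density $\phi$. Equivalently, $K_c(s)$ is the average of $\prod_i\phi(z_i)$ over the solutions of $\sum_ic_iz_i=s$. These solutions form a coset of a subtorus, because the $c_i$ are coprime. In particular,
\[
K_c\geq0,\qquad\int_TK_c=1,\qquad K_{(c,-c)}(0)=\|K_c\|_2^2.
\]

Choose primes $\ell_1=5,\ell_2,\dots,\ell_{r+3}$ with $\ell_{t+1}>\ell_t^2$ and $\ell_{t+1}\equiv2\pmod{\ell_1\cdots\ell_t}$. Put $\ell'_t=(\ell_t^2-1)/3$. None of the primes $\ell_t$ divides any of the numbers $\ell'_1,\dots,\ell'_{r+3}$. Choose three more distinct primes $\lambda,\lambda_1,\lambda_2>4\ell_{r+3}^2$. Define
\[
c^{(t)}=(1,-\ell_t^2,-\ell'_t,4\ell'_t),\qquad\CK=\bigcup_t\{1,\ell_t^2,\ell'_t,4\ell'_t\},\qquad\CS=\{\pm\lambda^nb:n\geq0,\ b\in\CK\}.
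\]

Write
\[
H=\sum_{\fm\in\CM_+}\fm-\sum_{\fm\in\CM_-}\fm,
\]
where $\CM_+$ and $\CM_-$ are lists of monic monomials, with repetition allowed, each containing a coordinate of $u$. We may assume that $\nu=|\CM_-|\geq1$. Let $\CM$ be the concatenation of the two lists.

We build an equation $c_\fm$ from the $d$ factors of $\fm\in\CM$. The $t$-th coordinate of $u$ contributes $(c^{(t)},-c^{(t)})$, and the $t$-th coordinate of $v$ contributes $(\lambda c^{(t)},-\lambda c^{(t)})$. There is one exception: if $\fm\in\CM_-$, then exactly one factor from $u$ contributes $(c^{(t)},c^{(t)})$ instead. Each $c_\fm$ is a split equation of length $8d$ with an entry equal to $1$. Put $K_\fm=K_{c_\fm}$ and
\[
S_\fm=\sum_{\xi\neq0}|\wh{K_\fm}(\xi)|,\qquad N=\max_{\fm\in\CM}\|c_\fm\|_1.
\]
Then $K_\fm(s)\geq1-S_\fm$ for all $s$. For $\fm\in\CM_+$ the Fourier coefficients are nonnegative, so $K_\fm(s)\leq K_\fm(0)=1+S_\fm$.

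\begin{lmm}\label{product}
Suppose that $E$ has no zero. For every $\phi$ and all numbers $\mu_\fm\geq\max(0,1-S_\fm)$,
\[
\prod_{\fm\in\CM_+}K_\fm(0)\prod_{\fm\in\CM_-}\mu_\fm\geq1-\nu\sum_{\fm\in\CM_-}(\mu_\fm-1)^2.
\]
\end{lmm}

\begin{proof}
Let $u(\xi)\in\R_{\geq0}^{r+3}$ have $t$-th coordinate $\prod_{i=1}^4|\wh\phi(c_i^{(t)}\xi)|^2$. These vectors are summable over $\xi$, and $|\wh{K_\fm}(\xi)|=\fm(u(\xi),u(\lambda\xi))$. The nonzero frequencies fall into disjoint sequences $\xi,\lambda\xi,\lambda^2\xi,\dots$. Proposition \ref{energy}(i), applied to each of them, gives $\sum_{\CM_+}S_\fm\geq\sum_{\CM_-}S_\fm$.

Put $\delta=\sum_{\CM_-}\max(0,1-\mu_\fm)$, so that $\delta\leq\sum_{\CM_-}S_\fm$. The first product is at least $1+\delta$ and the second is at least $\max(0,1-\delta)$. Together they give at least $1-\delta^2$, and Cauchy--Schwarz finishes the proof.
\end{proof}

Let $g:\Z\to\C$ be finitely supported, with $g(0)=0$ and $g(-\xi)=\overline{g(\xi)}$. For small $\delta>0$, the function $\phi(z)=1+\delta\sum_\xi g(\xi)e(\xi z)$ is a density on $\R/\Z$. For an equation $c$ of length $n$, it satisfies
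\begin{equation}\label{perturb}
K_c(s)=1+\delta^n\Pi_c(g;s),\qquad\Pi_c(g;s)=\sum_{\xi\in\Z}g(c_1\xi)\cdots g(c_n\xi)e(\xi s).
\end{equation}

\begin{lmm}\label{witness}
If $E$ has a zero, then $\sum_{\fm\in\CM}\Pi_{c_\fm}(g;0)=-1/2$ for some such $g$ supported in $\CS$.
\end{lmm}

\begin{proof}
Let $(u_n)$ be the sequence from Proposition \ref{energy}(ii), supported on $n\leq n_0$, with coordinates $u_{n,t}$. For $n\leq n_0$ and every $t$, set
\[
g(\mp\ell_t^2\lambda^n)=\pm i\sqrt{u_{n,t}},\qquad g(\pm\lambda^n)=g(\pm\ell'_t\lambda^n)=g(\pm4\ell'_t\lambda^n)=1.
\]
Let $g$ vanish elsewhere. The only multiples of $\ell_t$ in $\CS$ are the numbers $\pm\ell_t^2\lambda^n$. So the definition is consistent, and $\prod_{j=1}^4g(c_j^{(t)}\xi)$ equals $\pm i\sqrt{u_{n,t}}$ at $\xi=\pm\lambda^n$ and vanishes at all other $\xi$. Its square at $\pm\lambda^n$ is $-u_{n,t}$, which supplies the sign for $\fm\in\CM_-$. The required sum is therefore $2\sum_nH(u_n,u_{n+1})$.
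\end{proof}

\section{Constructions for families of complexity $1$}\label{sec:family}

This section proves Theorem \ref{main}. The family will consist of the progressions associated with the linear patterns defined below.

\subsection{The patterns}

A \emph{block} for an equation $c$ is a list of linear forms $L_1,\dots,L_n$ whose only linear relation, up to scaling, is $\sum_ic_iL_i=0$. Its quadratic form is $Q=\sum_ic_iL_i^2$, which is nonzero because $n\geq3$. The block is \emph{fresh} if $L_1,\dots,L_{n-1}$ are new variables.

\begin{lmm}\label{blocks}
Let $\CL$ be a union of at least one block and some single forms, whose spans are independent. Put $k=|\CL^+|$. Then $\CL$ has complexity $1$, and
\[
J_\CL(F;\sigma)=\E_\omega\,\alpha_\omega^k\prod_{\textup{blocks}}K_c(\sigma(Q)).
\]
Here $K_c$ is formed from $\phi=F_\omega/\alpha_\omega$, and points $\omega$ with $\alpha_\omega=0$ contribute $0$.
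\end{lmm}

\begin{proof}
The linear relations among the forms $x+L$, $L\in\CL^+$, are spanned by the equations of the blocks. A dependence among their squares must be such a relation, and so it gives a dependence among the forms $Q$. There is none, because the spans are independent. Thus the complexity is $1$. Moreover, $(z+L(\ve b))_L$ is uniform on the subtorus cut out by the equations, and the integral over this subtorus factorizes.
\end{proof}

Put $h=4d$, $\beta=8d\nu$ and $M_1=64\nu(\beta+1)$. Let $c_*$ consist of $h$ pairs $(\lambda_1,-\lambda_1)$ and one pair $(\lambda_2,-\lambda_2)$. Write $\Phi=K_{c_*}$, so that
\[
\wh\Phi(\xi)=|\wh\phi(\lambda_1\xi)|^{8d}|\wh\phi(\lambda_2\xi)|^2\geq0.
\]
Let $\CE$ be the list containing $M_1$ copies of $(c,-c)$ for $c=c_*$ and for each $c=c_\fm$ with $\fm\in\CM_-$. Every equation in $\CE$ has length at least $16d$, and
\begin{equation}\label{defG}
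G:=\prod_{c\in\CE}K_c(0)=(1+\gamma)^{M_1},\qquad\text{where }1+\gamma=\|\Phi\|_2^2\prod_{\fm\in\CM_-}\|K_\fm\|_2^2.
\end{equation}

The main pattern $\CL_0$ consists of fresh blocks for all the $c_\fm$, for $c_*$, and for the equations in $\CE$. Let $Q_\fm$ be the quadratic form of the block for $c_\fm$.

Fix $\fm\in\CM_-$. Since $c_\fm$ is split, $Q_\fm=\ve A\cdot\ve B$ for two nonzero vectors $\ve A,\ve B$ of $h$ linear forms in the variables of that block. Take vectors $\ve X,\ve Y_4,\dots,\ve Y_N$ of $h$ new variables each, and put $\ve Y=\sum_j\ve Y_j$. Then
\begin{equation}\label{split}
Q_\fm=(\ve A+\ve X)\cdot(\ve B+\ve Y)+(\ve A+\ve X)\cdot(-\ve Y)+(-\ve X)\cdot(\ve B+\ve Y)+\sum_{j=4}^N\ve X\cdot\ve Y_j.
\end{equation}
Call the $N$ terms $Q_{\fm,1},\dots,Q_{\fm,N}$. They are linearly independent. Indeed, in a vanishing combination, the parts $\ve A\cdot\ve B$, $\ve A\cdot\ve Y$ and $\ve X\cdot\ve B$ show in turn that the first three coefficients vanish, and the remaining terms involve different $\ve Y_j$.

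Each $Q_{\fm,j}$ has the shape $\sum_{l=1}^hA'_lB'_l$ with $2h$ independent linear forms. It is therefore the quadratic form of a block for $c_*$. Explicitly, take a new variable $\tau$, and attach the coefficients $\pm\lambda_1$ and $\pm\lambda_2$ respectively to
\[
\tau+\frac{B'_l}2\pm\frac{A'_l}{2\lambda_1}\quad(1\leq l\leq h)\qquad\text{and}\qquad\tau\mp\frac{A'_1+\dots+A'_h}{2\lambda_2}.
\]
The auxiliary pattern $\CL_{\fm,j}$ consists of this block and of fresh blocks for the equations in $\CE$.

Finally, add at least one new variable to each pattern as a single form, so that all patterns have the same value $k=|\CL^+|$. Multiply all forms by a common denominator. Lemma \ref{blocks} applies to each pattern, and the construction is effective. By Lemma \ref{substitution}, the associated progressions $\CP_0$ and $\CP_{\fm,j}$ have complexity $1$.

\subsection{Proof of Theorem \ref{main}(i)}

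By Proposition \ref{model}(a), it suffices to prove the following.

\begin{prop}\label{sound}
Suppose that $E$ has no zero. For every model $F$ there is a shift $\sigma$ such that $J_\CL(F;\sigma)\geq\alpha(F)^k$ for $\CL=\CL_0$ and for all $\CL=\CL_{\fm,j}$.
\end{prop}

\begin{proof}
We may assume that $\alpha(F)>0$. Let $\E'$ be the average over $\omega$ with weight proportional to $\alpha_\omega^k$. The normalizing factor $\E_\omega\alpha_\omega^k$ is at least $\alpha(F)^k$. The quantities $G,\gamma,\Phi,K_\fm$ all depend on $\omega$. By \eqref{defG},
\begin{equation}\label{gamma}
\|\Phi-1\|_2^2+\sum_{\fm\in\CM_-}\|K_\fm-1\|_2^2\leq\gamma,\qquad G\geq1+M_1\gamma.
\end{equation}

If we omit the $Q_\fm$ with $\fm\in\CM_-$, the quadratic forms of all the blocks are linearly independent. So we may prescribe the values $s_{\fm,j}=\sigma(Q_{\fm,j})$ freely and make $\sigma$ vanish on the rest of these forms. By Lemma \ref{blocks} and \eqref{split}, it is enough to arrange that
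\begin{align}
\E'\,G\Phi(s_{\fm,j})&\geq1\quad\text{for all }\fm,j,\label{need1}\\
\E'\,G\Phi(0)\prod_{\fm\in\CM_+}K_\fm(0)\prod_{\fm\in\CM_-}K_\fm(s_{\fm,1}+\dots+s_{\fm,N})&\geq1.\label{need2}
\end{align}

Let $\CD=\{s\in T:\E'G\Phi(s)\geq1\}$. We have $\E'G\Phi(0)<\infty$ because $J_\CL\leq1$. So $s\mapsto\E'G\Phi(s)$ is continuous. It is also even, is largest at $0$, and has integral $\E'G\geq1$. Hence $\CD$ is closed and symmetric, contains $0$, and has measure $\rho>0$.

Let $N\CD\supset\CD$ be the $N$-fold sumset, and let $\mu_\fm$ be the average of $K_\fm$ over $N\CD$. Put
\[
\kappa=\Phi(0)-1\geq0,\qquad R=\prod_{\fm\in\CM_+}K_\fm(0)\prod_{\fm\in\CM_-}\mu_\fm.
\]
Under \eqref{need1}, the sums in \eqref{need2} range independently over $N\CD$. Averaging over them reduces our task to showing that
\begin{equation}\label{goal}
\E'\,G(1+\kappa)R\geq1.
\end{equation}

We have two lower bounds for $R$:
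\begin{equation}\label{Rbounds}
R\geq1-\nu\gamma/\rho,\qquad R\geq\rho^\beta.
\end{equation}
The first follows from Lemma \ref{product}, \eqref{gamma} and the bound $(\mu_\fm-1)^2\leq\|K_\fm-1\|_2^2/\rho$. For the second, let $Z_1,\dots,Z_{8d}$ be independent with density $\phi$. By averaging, some translate $t+\CD$ has $\phi$-mass at least $\rho$. With probability at least $\rho^{8d}$, all the $Z_i$ lie in this translate. In that event, for $c=c_\fm$,
\[
\sum_ic_iZ_i=\sum_ic_i(Z_i-t)\in N\CD.
\]
Hence $\mu_\fm\geq\int_{N\CD}K_\fm\geq\rho^{8d}$, which gives the second bound.

Suppose first that $\rho\geq1/2$. If $\gamma\leq1/(4\nu)$, then $GR\geq(1+4\nu\gamma)(1-2\nu\gamma)\geq1$. Otherwise $G\geq2^\beta$, and again $GR\geq1$. So \eqref{goal} holds.

Now suppose that $\rho<1/2$. Define
\[
\Theta=\int_{T\setminus\CD}(G\Phi-1)=(G-1)(1-\rho)-G\int_\CD(\Phi-1).
\]
By the definition of $\CD$ we have $\E'\Theta\leq0$. So \eqref{goal} will follow if we show that, for every $\omega$,
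\begin{equation}\label{pointwise}
G(1+\kappa)R+\frac{\Theta}{2\rho}\geq1.
\end{equation}

\emph{Case 1: $\gamma\leq\rho/(2\nu)$.} Here $R\geq1/2$ by \eqref{Rbounds}, so
\[
G(1+\kappa)R\geq R+\frac{G\kappa}2\geq1-\frac{\nu\gamma}\rho+\frac{G\kappa}2.
\]
Since $\Phi-1\leq\kappa$, we also have $\Theta\geq M_1\gamma/2-G\kappa\rho$. As $M_1\geq4\nu$, these bounds give \eqref{pointwise}.

\emph{Case 2: $\rho/(2\nu)<\gamma\leq1/(64\rho)$.} By Cauchy--Schwarz and \eqref{gamma},
\[
\int_\CD(\Phi-1)\leq\sqrt{\rho\gamma}\leq\min\Big(\frac18,\sqrt{2\nu}\,\gamma\Big)\leq\frac{\min(1,M_1\gamma)}8\leq\frac{G-1}{4G}.
\]
Hence $\Theta\geq(G-1)/4\geq M_1\rho/(8\nu)\geq2\rho$, which gives \eqref{pointwise}.

\emph{Case 3: $\gamma>1/(64\rho)$.} Now $G\geq(1+64\gamma)^{\beta+1}\geq(1+1/\rho)^{\beta+1}$. So $GR\geq1+1/\rho$ by \eqref{Rbounds}. Since $\Theta\geq-1$, we again obtain \eqref{pointwise}.
\end{proof}

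\subsection{Proof of Theorem \ref{main}(ii)}

Take $g$ from Lemma \ref{witness}. By continuity there is $\theta\in(0,1/2)$ such that
\begin{equation}\label{negative}
\sum_{\fm\in\CM_+}\Pi_{c_\fm}(g;0)+\sum_{\fm\in\CM_-}\Pi_{c_\fm}(g;s_\fm)\leq-\frac13\qquad\text{whenever all }\|s_\fm\|\leq N\theta.
\end{equation}

For $0<\varrho<1$ and $X>0$, put $g_*(\xi)=\varrho^{|\xi|}$ if $0<|\xi|\leq X$ and $\xi$ is divisible by $\lambda_1$ or $\lambda_2$. Put $g_*(\xi)=0$ otherwise. Then
\[
\Pi_{c_*}(g_*;s)=\sum_{0<|\xi|\leq X/\max(\lambda_1,\lambda_2)}\varrho^{(8d\lambda_1+2\lambda_2)|\xi|}e(\xi s).
\]
This is a truncated Poisson kernel without its constant term $1$. Taking $\varrho$ close to $1$ and then $X$ large, we make it at most $-1/2$ whenever $\|s\|\geq\theta$.

Put $g'=g+\zeta g_*$, where $\zeta>0$ is so small that \eqref{negative} holds for $g'$ with $-1/4$ in place of $-1/3$. No element of $\CS$ is divisible by $\lambda_1$ or $\lambda_2$, so
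\[
\Pi_{c_*}(g';s)=\zeta^{8d+2}\Pi_{c_*}(g_*;s).
\]
For small $\delta>0$, let
\[
F(z)=\frac12\Big(1+\delta\sum_\xi g'(\xi)e(\xi z)\Big).
\]

Let $\sigma$ be any shift. We use Lemma \ref{blocks} and \eqref{perturb}, with implied constants independent of $\sigma$ and $\delta$. If $\|\sigma(Q_{\fm,j})\|\geq\theta$ for some $\fm$ and $j$, then
\[
2^kJ_{\CL_{\fm,j}}(F;\sigma)\leq1-\tfrac12(\zeta\delta)^{8d+2}+O(\delta^{16d}).
\]
Otherwise \eqref{split} gives $\|\sigma(Q_\fm)\|\leq N\theta$ for all $\fm\in\CM_-$. Since $K_\fm\leq K_\fm(0)$ for $\fm\in\CM_+$, we then have
\[
2^kJ_{\CL_0}(F;\sigma)\leq1-\tfrac14\delta^{8d}+O(\delta^{8d+2}).
\]
Fix $\delta$ small enough, and put $f(x)=F(x^2/p)$. By Lemma \ref{realize} there is $c_0>0$ such that, for large $p$ and all but $O(1)$ values of $y$, some progression $\CP$ in the family has $I_\CP(f;y)\leq2^{-k}(1-c_0)$.

It remains to pass to a set and to remove the exceptions. We follow \cite[Lemma 5.4]{SZ}. Let $\mathcal Y$ consist of the nonzero exceptional $y$ and the nonzero $y$ at which two points of some progression coincide. Then $|\mathcal Y|=O(1)$. The progression $\CP_0$ contains a monomial $P$, and $P(y)\neq0$ for $y\neq0$. Put each $x$ into a set $B$ independently with probability $\tau f(x)$, where $\tau>0$ is small. Let
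\[
A=\{x\in B:x+P(y)\notin B\text{ for all }y\in\mathcal Y\}.
\]
Then $I_{\CP_0}(1_A;y)=0$ for $y\in\mathcal Y$. By the bounded differences inequality \cite{McD} and a union bound, with positive probability we have
\[
|A|/p\geq\tfrac12\tau(1-\tau)^{|\mathcal Y|}-o(1),\qquad I_\CP(1_B;y)\leq\tau^kI_\CP(f;y)+o(1)
\]
for every $\CP$ in the family and every nonzero $y\notin\mathcal Y$. Choosing $\tau$ with $(1-\tau)^{k|\mathcal Y|}\geq1-c_0/2$ completes the proof.\qed

\section{Constructions for a single progression}\label{sec:single}

We now prove Theorem \ref{single}. In place of auxiliary patterns, we use blocks of a different kind, whose quadratic forms vanish. For a subspace $U\subset\Q^n$, let $U^j$ be the span of the coordinatewise products of $j$ elements of $U$. Write $\ve1=(1,\dots,1)$.

\begin{lmm}\label{isotropic}
Given a split equation $c$ of length $n=2h\geq6$, one can compute a subspace $U\subset\Q^n$ containing $\ve1$ such that
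\begin{enumerate}[label=\textup{(\alph*)}]
\item $U^2=\{v:c\cdot v=0\}$ and $U^3=\Q^n$;
\item every $\xi\in(\CS\cup\{0\})^n$ orthogonal to $U$ is a multiple of $c$.
\end{enumerate}
\end{lmm}

\begin{proof}
The form $B(u,v)=\sum_ic_iu_iv_i$ is hyperbolic over $\Q$, and $B(\ve1,\ve1)=0$. So $\ve1$ lies in a rational Lagrangian $U_0$, that is, a totally isotropic subspace of dimension $h$. Let $W$ be the quotient of $\{v:B(\ve1,v)=0\}$ by the span of $\ve1$. The connected algebraic group $SO(W)$ acts on the Lagrangians containing $\ve1$. Over $\C$ there are two orbits, and Lagrangians meeting in codimension $1$ lie in different orbits.

We claim that each of the following conditions on $U=gU_0$ fails only on a proper algebraic subset of $SO(W)$:
\begin{enumerate}
\item $U$ projects isomorphically onto a given set $I$ of $h$ coordinates;
\item $U$ is not orthogonal to a given vector $\xi$ that is not a multiple of $c$.
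\end{enumerate}
For (1), Witt's theorem gives an isometry $(\C^I,B)\to(\C^{[n]\setminus I},-B)$ sending $\ve1$ to $\ve1$. Since $h\geq3$, we obtain a second one by composing with a reflection that fixes $\ve1$. Their graphs are Lagrangians that contain $\ve1$, satisfy (1), and meet in codimension $1$. So one of them is in the orbit of $U_0$.

For (2), note that $\xi$ is orthogonal to a Lagrangian $U$ exactly when the nonconstant vector $(\xi_i/c_i)_i$ lies in $U$. This cannot hold for all $g$, because $SO(W)$ acts irreducibly on $W$. The claim follows.

Suppose that (1) holds for all $I$. Then some element of $U$ equals $1$ at any given coordinate and vanishes at any $h-1$ others. Taking products, we see that $U^2$ projects onto any $n-1$ coordinates and that $U^3=\Q^n$. Since $c$ is orthogonal to $U^2$, this gives (a).

Let $\Xi$ be the set of vectors that have entries in $\{0\}\cup\{\pm\lambda^{-j}b:j\geq0,\ b\in\CK\}$, have some entry in $\pm\CK$, and are not multiples of $c$. Condition (2) for all $\xi\in\Xi$ implies (b), by rescaling. The set $\Xi$ is countable. It is also compact, because the excluded multiples of $c$ have no zero entry and so are isolated.

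Thus the set of real $g$ satisfying (1) for all $I$ and (2) for all $\xi\in\Xi$ is open and has full measure. By the Cayley transform, rational points are dense near the identity, so some rational $U$ works. For a rational $U$, condition (a) can be checked, and the distance from $\Xi$ to the orthogonal complement of $U$ can be computed to any accuracy. A search through all rational $U\ni\ve1$ and all accuracies therefore finds a suitable subspace.
\end{proof}

Let $c_0=(1,-1,\dots,1,-1)$ have length $8d+2$, and put $\Lambda=\lceil4/\alpha_0\rceil$.

\begin{lmm}\label{bounded}
One can compute an integer $M_2$ such that, if $E$ has no zero, then every probability density $\phi\leq\Lambda$ on a torus satisfies
\[
K_{c_0}(0)^{M_2}\prod_{\fm\in\CM}K_\fm(0)\geq1.
\]
\end{lmm}

\begin{proof}
Put $R=\prod_\fm K_\fm(0)$, $\kappa=K_{c_0}(0)-1$ and $\delta=\sup_{\xi\neq0}|\wh\phi(\xi)|\leq1$. Then $\kappa\geq\delta^{8d+2}$. Since $\sum_\xi|\wh\phi(\xi)|^2\leq\Lambda$, we have $S_\fm\leq\Lambda\delta^{8d-2}$. Lemma \ref{product} with $\mu_\fm=K_\fm(0)$ gives
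\[
R\geq1-\nu^2\Lambda^2\delta^{16d-4}\geq1-\nu^2\Lambda^2\kappa.
\]
If $\kappa\leq1/(2\nu^2\Lambda^2)$, any $M_2\geq2\nu^2\Lambda^2$ suffices. For larger $\kappa$ it is enough to have a computable positive lower bound for $R$, which we obtain by Bogolyubov's argument.

Each $c_\fm$ contains four entries $b,-b,b',-b'$. Let $c'$ consist of the other entries, which sum to $0$. With $Z_i$ independent of density $\phi$,
\[
K_\fm(0)=\E\,K'\Big(\sum_ic'_iZ_i\Big),\qquad K'(s)=\sum_\xi|\wh\phi(b\xi)\wh\phi(b'\xi)|^2e(\xi\cdot s)\geq0.
\]
The set $\Gamma=\{\xi:|\wh\phi(b\xi)|^2\geq1/(2\Lambda)\}$ has at most $2\Lambda^2$ elements. The frequencies outside it contribute at most $1/2$ in absolute value to $K'$. So $K'(s)\geq1/2$ whenever $\|\xi\cdot s\|\leq1/4$ for all $\xi\in\Gamma$.

Partition the torus into at most $(4N)^{|\Gamma|}$ cells, on each of which every $\xi\in\Gamma$ varies by at most $1/(4N)$. If all the $Z_i$ lie in one cell, then $s=\sum_ic'_i(Z_i-Z_1)$ satisfies the condition above. Using the heaviest cell, we get $K_\fm(0)\geq\frac12(4N)^{-16d\Lambda^2}$.
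\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Consider the list consisting of all the $c_\fm$ and $M_2$ copies of $c_0$. For each equation $c$ in the list, take the subspace $U_c$ from Lemma \ref{isotropic} and an integer basis $u^{(1)},u^{(2)},\dots$ of it. Form $L_i=\sum_ju_i^{(j)}y_j$, using new variables for each equation. Let $\CL$ be the set of all these forms, let $k=|\CL^+|$, and let $\CP$ be the associated progression.

Each $U_c$ contains $\ve1$. So the system $\Psi$ consisting of $x$ and the forms $x+L_i$ has $\Psi^{[j]}=(\Q\oplus\bigoplus_cU_c^j)\otimes\R$. By Lemma \ref{isotropic}(a), its forms are distinct, $\CL$ and $\CP$ have complexity $2$, and
\[
\E_\sigma J_\CL(F;\sigma)=\E_\omega\,\alpha_\omega^kK_{c_0}(0)^{M_2}\prod_{\fm\in\CM}K_\fm(0).
\]

Suppose that $E$ has no zero, and let $F$ be a model with $\alpha'=\alpha(F)\geq\alpha_0/2$. Lemma \ref{bounded} applies whenever $\alpha_\omega\geq\alpha'/2$. Therefore
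\[
\E_\sigma J_\CL(F;\sigma)\geq\E_\omega\,\alpha_\omega^k1_{\alpha_\omega\geq\alpha'/2}\geq(\alpha')^k.
\]
The last step holds because $t^k1_{t\geq\alpha'/2}$ lies above the tangent to $t^k$ at $\alpha'$. Proposition \ref{model}(b) now gives (i).

Suppose that $E$ has a zero. Take $g$ from Lemma \ref{witness}, put $\alpha_1=(1+\alpha_0)/2$, and let $F(z)=\alpha_1(1+\delta\sum_\xi g(\xi)e(\xi z))$. By Lemma \ref{isotropic}(b), the only tuples that contribute to \eqref{fourier} are multiples of $c$ on the forms attached to each $c$. Also $\sum_ic_iL_i^2=0$. Hence, for every $\sigma$,
\[
J_\CL(F;\sigma)=\alpha_1^kK_{c_0}(0)^{M_2}\prod_{\fm\in\CM}K_\fm(0)=\alpha_1^k\big(1-\tfrac12\delta^{8d}+O(\delta^{8d+2})\big).
\]
Fix a small $\delta$, and put each $x$ into $A$ independently with probability $f(x)=F(x^2/p)$. With high probability, $A$ has density $\alpha_1+o(1)$, and $I_\CP(1_A;y)=I_\CP(f;y)+o(1)$ whenever the points of the progression are distinct. Lemma \ref{realize} gives (ii).
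\end{proof}

\section{Polynomial density for families of triples}\label{sec:triples}

We finish with Theorem \ref{triples}. The argument frees one parameter at a time by Cauchy--Schwarz. It is related to the supersaturation theorem of Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM} for a single equation of genus at least two.

Translate each $C_a$ so that it contains $0$, and let $\CL_a=\{cy:c\in C_a\setminus\{0\}\}$. These patterns have complexity $1$. Since $0\leq J_{\CL_a}\leq1$, Proposition \ref{model}(a) reduces the theorem to the inequality
\begin{equation}\label{triplegoal}
\E_\sigma\prod_{a=1}^qJ_{\CL_a}(F;\sigma)\geq\alpha(F)^K.
\end{equation}

Fix $\omega_1,\dots,\omega_q$. For $v=(z_1,b_1,\dots,z_q,b_q,s)\in T^{2q+1}$ put
\[
\Lambda(v)=\prod_{a=1}^q\prod_{c\in C_a}F_{\omega_a}(z_a+cb_a+c^2s).
\]
On the subtorus $V_0$ where $s$ and all $b_a$ vanish, $\Lambda$ has average at least $\prod_a\alpha_{\omega_a}^3$.

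Select an element $c_a$ of each $C_a$, and let $c'_a,c''_a$ be the other two. Define $\ve e\in\Z^{2q+1}$ by $z_a=c'_ac''_a$, $b_a=-c'_a-c''_a$ and $s=1$. Adding $t\ve e$ to $v$, with $t\in T$, adds $(c-c'_a)(c-c''_a)t$ to the argument indexed by $(a,c)$. So it changes only the selected arguments
\[
\ve w=(z_a+c_ab_a+c_a^2s)_a\in T^q,
\]
and it moves them by $t\ve e'$ for some $\ve e'\in\Z^q$.

Let $V\supset V_0$ be a subtorus, and let $v$ be uniform on $V$. Then $\ve w$ is uniform on $T^q$. Let $\psi(\ve w)$ be the conditional expectation of $\Lambda(v)$ given $\ve w$. We have $\psi(\ve w)\leq\prod_aF_{\omega_a}(w_a)\leq1$, and hence $\Lambda(v+t\ve e)\geq\Lambda(v)\psi(\ve w+t\ve e')$. Therefore
\[
\int_{V+T\ve e}\Lambda\geq\int_{T^q}\int_T\psi(\ve w)\psi(\ve w+t\ve e')\,dt\,d\ve w\geq\Big(\int_{T^q}\psi\Big)^2=\Big(\int_V\Lambda\Big)^2,
\]
where the middle step is Cauchy--Schwarz over the cosets of $T\ve e'$.

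Take one selection, together with $q$ others obtained from it by changing $c_1,\dots,c_q$ respectively. The resulting $q+1$ directions generate $T^{2q+1}$ together with $V_0$. Applying the last inequality $q+1$ times gives
\[
\int_{T^{2q+1}}\Lambda\geq\prod_{a=1}^q\alpha_{\omega_a}^{3\cdot2^{q+1}}.
\]
Averaging over independent $\omega_1,\dots,\omega_q$ and applying Jensen's inequality proves \eqref{triplegoal}.\qed

\end{document}
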